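\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theon}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ip}{\boldsymbol{i}}
\newcommand{\rp}{\boldsymbol{r}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vr}{\varrho}
\newcommand{\w}{\varpi}
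\newcommand{\tdt}{\times\dots\times}
\newcommand{\odo}{\otimes\dots\otimes}

\title[Blocks of $\GL_m(D)$ via cocompact subgroups]
{Block decomposition for $\ell$-modular representations of $\GL_m(D)$
by means of discrete cocompact subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of $\GL_n$ over a nonarchimedean local field of
residue characteristic $p$, and $R$ an algebraically closed field of
characteristic not $p$. We give a short proof of the theorem of S\'echerre and
Stevens that the blocks of the category of smooth $R$-representations of $G$
are indexed by inertial classes of supercuspidal pairs. The block idempotents
are obtained by reducing sums of Bernstein's idempotents modulo $\ell$. That
these sums are $\ell$-integral is read off from their action on functions on
$G/\Ga$, for small discrete cocompact subgroups $\Ga$.
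\end{abstract}

\maketitle

\noindent 2010 Mathematics Subject Classification: 22E50

\noindent Keywords and Phrases: Modular representations of $p$-adic groups,
Blocks, Bernstein decomposition, Discrete cocompact subgroups

\section*{Introduction}

The blocks of a finite group in characteristic $\ell$ can be found from
characteristic zero. One adds together the central idempotents of those
ordinary representations which are connected by congruences, checks that $\ell$
has disappeared from the denominators, and reduces modulo $\ell$. The check
rests on the fact that the regular representation has finite dimension.

Now let $F$ be a nonarchimedean local field of residue characteristic $p$, and
$G=\GL_m(D)$ an inner form of $\GL_n(F)$. In characteristic zero, the
idempotents are supplied by Bernstein \cite{Ber}. However, the regular
representation of $G$ is not even admissible, and the check no longer applies
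to it. In this note we get round this by approximating the regular
representation by admissible ones.

Let $R$ be an algebraically closed field of characteristic different from $p$,
and $\Rr_R(G)$ the category of smooth $R$-representations of $G$. An
irreducible representation is \emph{supercuspidal} when no representation
induced from an irreducible representation of a proper Levi subgroup has it as
a subquotient. Given a Levi subgroup $M$ and a supercuspidal representation
$\vr$ of $M$, the \emph{inertial class} $\Om=[M,\vr]_G$ consists of the
$G$-conjugates of the pairs $(M,\vr\chi)$, with $\chi$ unramified. We write
$\Irr(\Om)$ for the set of irreducible subquotients of representations
parabolically induced from members of $\Om$, and $\Rr_R(\Om)$ for the full
subcategory of representations whose irreducible subquotients all belong to
$\Irr(\Om)$. The result to be proved is the main theorem of \cite{SS}.

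\begin{theon}
One has
\[
\Rr_R(G)=\prod_\Om\Rr_R(\Om),
\]
with $\Om$ running over the inertial classes of supercuspidal pairs of $G$, and
every factor is indecomposable.
\end{theon}

In characteristic zero this is due to Bernstein, and for $D=F$ it goes back to
Vign\'eras \cite{Vsel}. The proof of S\'echerre and Stevens attaches a
semisimple supertype to each $\Om$, together with a functor to representations
of a finite reductive group. They show, through an analysis of simple
characters, that this functor commutes with parabolic induction, and use it to
transport a decomposition from the finite group; indecomposability comes from
the structure of the Hecke algebras of types. (A faulty induction on
$\mathrm{Ext}$ groups in that paper is pointed out and circumvented in
\cite{DS}.) Helm \cite{Helm} obtained an integral version for $\GL_n(F)$. Helm,
Kurinczuk, Skodlerack and Stevens \cite{HKSS} give another approach, which also
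covers classical groups, by means of endo-parameters and projective generators
built from types.

None of these constructions appears below, and neither do second adjointness or
the finiteness theorem of \cite{DHKM}. We do keep the starting point of
\cite{SS}, namely Bernstein's theorem over $\CC$ and the work of M\'inguez and
S\'echerre \cite{MS1,MS2} on \emph{irreducible} representations. From the
latter we take three statements, recalled in \S\ref{inputs}. Their published
proofs use types, and we do not reprove them. What is simplified is the whole
passage from there to the category of all smooth representations. The price is
one classical fact not used in \cite{SS}: the group $G$ has a discrete
cocompact subgroup.

Here is the argument, for $R$ of characteristic $\ell>0$. Each $\ell$-adic
Bernstein component reduces into a single class $\Om$. Let $e_\Om$ be the sum
of the Bernstein idempotents of the components reducing into $\Om$.
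\begin{itemize}
\item As for finite groups, $e_\Om$ preserves every lattice in an admissible
representation (section~\ref{Sred}).
\item In particular it preserves the integer-valued functions on $G/\Ga$, for
$\Ga$ discrete and cocompact. Any value of a compactly supported function on
$G$ is also a value of its sum over $\Ga$, once $\Ga$ is small enough. Hence
$e_\Om$ preserves the integral Hecke algebra (section~\ref{Scoc}).
\item An idempotent of the centre of $\Rr_R(G)$ is constant on each $\Irr(\Om)$
(section~\ref{Sproj}). This identifies the factor cut out by the reduction of
$e_\Om$, and also shows that it is indecomposable (section~\ref{Sblocks}).
\end{itemize}

Several of these ideas are borrowed. The first step is Brauer's classical
argument. The grouping of Bernstein components is the one in \cite{Helm} and
\cite[\S4]{SSJL}, and blocks are studied as $\ell$-integral sets of Bernstein
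components in \cite{Lan,DL}. Cuspidal representations are embedded in functions
on $G/\Ga$, in order to study integrality and reduction, by Vign\'eras (see
\cite[\S7]{Vicm}) and Dat \cite{Dat}; Lemma~\ref{occurs} is an instance of this
device. What we have not seen elsewhere is the use of a shrinking family of
subgroups $\Ga$ to prove the integrality of central idempotents
(Proposition~\ref{key}).

\section*{Notation}

We fix a uniformizer $\w$ of $F$ and write $q$ for the order of its residue
field. The central division $F$-algebra $D$ has ring of integers
$\mathfrak{o}_D$. We put $G_k=\GL_k(D)$ and $G=G_m$, and view $\w$ as a scalar
matrix. The absolute value of the reduced norm is denoted $\nu$, and $G^0$ is
the subgroup where the reduced norm is a unit. The letter $K$ always stands for
a compact open pro-$p$ subgroup.

Representations are smooth, and we abbreviate $\Rr_R$ to $\Rr$. We write
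$\ip_P^G$ and $\rp_P^G$ for normalized parabolic induction and restriction, and
$\pi_1\tdt\pi_r$ for induction from a block upper triangular subgroup. The
central character of an irreducible $\pi$ is $\omega_\pi$. Over an
algebraically closed field, an unramified twist gives $\omega_\pi(\w)$ any
prescribed nonzero value.

We choose a Haar measure for which the volumes of the groups $K$ are powers of
$p$. For a $\ZZ[1/p]$-algebra $A$, let $\Hh_A=C_c^\infty(G,A)$ be the Hecke
algebra, on which $G$ acts by left translation, and let $\varepsilon_K\in\Hh_A$
be the idempotent attached to $K$.

\section{Preliminaries}

We use the foundational results of \cite{Vig} freely: irreducible
representations are admissible, cuspidal ones have coefficients of compact
support modulo the centre, and Frobenius reciprocity and the geometric lemma
hold. Recall also that a nonzero representation has an irreducible subquotient,
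and that every irreducible representation lies in some $\Irr(\Om)$, by
transitivity of induction.

\subsection{}\label{lattices}
Suppose that $R$ has characteristic $\ell>0$. Put $E=\overline{\QQ}_\ell$ and
$\Oo=\overline{\ZZ}_\ell$, and let $\val$ be the valuation of $E$. Fix a map
$\Oo\to\overline{\FF}_\ell\subseteq R$, and compatible square roots of $q$ in
$\Oo$ and $R$.

\begin{defi}
A \emph{lattice} in an admissible $E$-representation $V$ is a $G$-stable
$\Oo$-submodule $L$ such that, for every $K$, the $\Oo$-module $L^K$ is
finitely generated and spans $V^K$. Its \emph{reduction} is
$\overline L=L\otimes_\Oo R$. We call $V$ \emph{integral} if it has a lattice.
\end{defi}

Finitely generated torsion-free $\Oo$-modules are free. So, for a
subrepresentation $W\subseteq V$, the modules $L\cap W$ and $L/(L\cap W)$ are
lattices in $W$ and $V/W$, and $\overline L$ is an extension of the reduction
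of the second by that of the first.

We need three more standard facts (see \cite[II.4, II.5.11]{Vig} and
\cite[\S1.2]{MS2}). If $V$ is irreducible, then $\overline L$ has finite length
and its composition factors do not depend on $L$ (the Brauer--Nesbitt
principle). Parabolic induction takes lattices to lattices and commutes with
reduction. A cuspidal irreducible representation is integral if and only if its
central character takes values in $\Oo^\times$. Statements about reduction pass
from $\overline{\FF}_\ell$ to $R$, since an admissible irreducible
representation over an algebraically closed field stays irreducible under
extension of scalars.

\subsection{}\label{inputs}
The following results are quoted. The letter $\sfr$ is reserved for inertial
classes of cuspidal pairs over $\CC$, or over the isomorphic field $E$.
\begin{itemize}
\item[(B)] Every representation $V$ of $G$ over $\CC$ or $E$ is, functorially,
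a direct sum of subrepresentations $V_\sfr$, where the irreducible subquotients
of $V_\sfr$ have cuspidal support in $\sfr$ \cite{Ber}.
\item[(M1)] The sets $\Irr(\Om)$ are pairwise disjoint. This is the inertial
form of the uniqueness of supercuspidal support
\cite[Th\'eor\`eme 8.16]{MS2}.
\item[(M2)] The composition factors of the reduction of an integral cuspidal
irreducible $E$-representation of $G_k$ are unramified twists of one another
\cite[Th\'eor\`eme 3.15]{MS1}.
\item[(M3)] If $\rho,\rho'$ are cuspidal irreducible $E$-representations of
$G_k,G_{k'}$ and $\rho\times\rho'$ is reducible, then $k=k'$ and
$\rho'\simeq\rho\nu^s$ for an integer $s$ \cite[\S4]{MS1}.
\item[(BH)] If $F$ has characteristic zero, the group of $F$-points of a
semisimple $F$-group has a discrete cocompact subgroup \cite[Theorem A]{BH}.
\end{itemize}
We also use two classical facts in characteristic zero: a finitely generated
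admissible representation has finite length, and $\rho\times\rho'$ has the same
composition factors as $\rho'\times\rho$.

\section{A lemma on projectors}\label{Sproj}

In this section the characteristic of $R$ may be zero. By a \emph{projector} we
mean an idempotent endomorphism of the identity functor of $\Rr(G)$.

\begin{lemm}\label{constant}
Let $e$ be a projector and $\Om$ an inertial class of supercuspidal pairs.
Either $e$ is zero on all members of $\Irr(\Om)$, or it is the identity on all
of them.
\end{lemm}

\begin{proof}
Write $\Om=[M,\vr]_G$, with $M=G_{m_1}\tdt G_{m_r}$ and $\vr=\vr_1\odo\vr_r$,
twisted so that the scalars $\omega_{\vr_i}(\w)$ are pairwise distinct. Let
$P,Q$ be parabolic subgroups with Levi component $M$. By the geometric lemma,
the composition factors of $\rp_Q^G\ip_P^G\vr$ are the $\vr^w$, for
$w\in N_G(M)/M$. Their central characters are distinct, so this Jacquet module
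is their direct sum. By Frobenius reciprocity,
\[
\dim\Hom_G(\ip_P^G\vr,\ip_Q^G\vr)=1.
\]
Thus $e$ acts on $\ip_P^G\vr$ by a scalar, $0$ or $1$, which is independent of
$P$. Replacing $e$ by $1-e$ if necessary, we assume that it is $0$.

Let $M^0=G_{m_1}^0\tdt G_{m_r}^0$, and let $A=R[M/M^0]$, a ring of Laurent
polynomials on which $M$ acts by multiplication. Put
$X=\ip_P^G(\vr\otimes A)$. By the Iwasawa decomposition, $X$ is isomorphic to
$(\ip_P^G\vr)\otimes A$ as a representation of $\GL_m(\mathfrak{o}_D)$. So
$X^K$ is free of finite rank over $A$ for $K\subseteq\GL_m(\mathfrak{o}_D)$.
An unramified character $\chi$ of $M$ is a homomorphism $A\to R$, and
$X\otimes_{A,\chi}R=\ip_P^G(\vr\chi)$.

By naturality, $e$ is $A$-linear on $X$ and commutes with these
specializations. Hence $eX^K$ is a finitely generated projective module over
the domain $A$, whose fibre at $\chi=1$ is zero. It is therefore zero. So $e$
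kills $X$, and with it every subquotient of every $\ip_P^G(\vr\chi)$.
\end{proof}

\section{Inertial classes and reduction modulo $\ell$}\label{Sred}

From here to the end of \S\ref{split}, the field $R$ has characteristic
$\ell>0$.

\subsection{}
We first show that each Bernstein component reduces into one class $\Om$. The
next lemma is known (it follows from \cite[Proposition 6.7]{Dat}), but it has
a quick proof in our case.

\begin{lemm}\label{support}
Let $\pi$ be an integral irreducible $E$-representation of $G$ contained in
$\rho_1\tdt\rho_r$, where the $\rho_i$ are cuspidal and irreducible. Then every
$\rho_i$ is integral.
\end{lemm}

\begin{proof}
Put $s_i=\val(\omega_{\rho_i}(\w))$. We must show that all $s_i$ vanish. Their
sum is $\val(\omega_\pi(\w))=0$, so it suffices to show that the smallest is
nonnegative.

The values of $\nu$ are units of $\Oo$. So if $s_i\neq s_{i+1}$, then
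$\rho_i\times\rho_{i+1}$ is irreducible by (M3), hence isomorphic to
$\rho_{i+1}\times\rho_i$. We may therefore move the first factor with minimal
$s_i$ to the front, and assume that $s_1$ is minimal.

Let $P=MN$ be the inducing subgroup and $P^-$ its opposite. Let
$a=(\w,1,\dots,1)$, a central element of $M$. Evaluation at $1$ is a nonzero
$N$-invariant linear map $\phi$ on $\pi$, and
\[
\phi(av)=c\,\phi(v),\qquad c=\delta_P^{1/2}(a)\,\omega_{\rho_1}(\w),
\qquad\val(c)=s_1.
\]
Take a principal congruence subgroup $K$ with $\phi(\pi^K)\neq0$. We have
$K=(K\cap N)(K\cap P^-)$ and $a^{-1}(K\cap P^-)a\subseteq K$. So, for
$v\in\pi^K$, the vector $\varepsilon_Kav$ is the average of $av$ over
$K\cap N$, and $\phi(\varepsilon_Kav)=c\,\phi(v)$. Thus $c$ is an eigenvalue of
the operator $\varepsilon_Ka$ on $\pi^K$. This operator preserves $L^K$ for any
lattice $L$ of $\pi$, so $c\in\Oo$.
\end{proof}

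\begin{prop}\label{link}
For each $\sfr$ there is an inertial class $\Om(\sfr)$ of supercuspidal pairs
over $R$ with the following property: if $L$ is a lattice in an irreducible
$E$-representation $\pi$ with cuspidal support in $\sfr$, then
$\overline L\in\Rr(\Om(\sfr))$.
\end{prop}

\begin{proof}
Write $\sfr=[M,\rho]_G$ with $\rho$ integral, and fix a lattice $L_0$ in
$\rho$. By (M2), applied to each factor of $M$, the composition factors of
$\overline{L_0}$ are unramified twists of one irreducible representation
$\tau$. Choose a supercuspidal pair $(M',\vr)$ of $M$ such that $\tau$ is a
subquotient of a representation induced from it, and put
$\Om(\sfr)=[M',\vr]_G$. By transitivity of induction,
$\ip_P^G(\overline{L_0}\chi)$ lies in $\Rr(\Om(\sfr))$ for every unramified
$R$-character $\chi$ and every $P$ with Levi component $M$.

Now $\pi$ embeds in $\ip_P^G(\rho\psi)$, for some such $P$ and some unramified
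$E$-character $\psi$. By Lemma~\ref{support}, $\rho\psi$ is integral. Hence
$\psi$ takes unit values on the centre of $M$, and so on all of $M$, because
the image of the centre in $M/M^0$ has finite index. Thus
$\pi\cap\ip_P^G(L_0\psi)$ is a lattice in $\pi$, and its reduction embeds in
$\ip_P^G(\overline{L_0}\,\overline\psi)$. The Brauer--Nesbitt principle gives
the result for $L$.
\end{proof}

\subsection{}
For any $E$-representation $V$ of $G$, let $e_\Om$ be the projection of
$V=\bigoplus_\sfr V_\sfr$ onto
\[
\bigoplus_{\Om(\sfr)=\Om}V_\sfr.
\]
By (B), these projections commute with all $G$-homomorphisms.

\begin{prop}\label{brauer}
Let $L$ be a lattice in an admissible $E$-representation $V$. For every $\Om$,
we have $e_\Om L\subseteq L$ and $\overline{e_\Om L}\in\Rr(\Om)$.
\end{prop}

\begin{proof}
We first note that any irreducible subquotient $\tau$ of $\overline L$ lies in
$\Irr(\Om(\sfr))$ for some $\sfr$ with $V_\sfr\neq0$. Indeed, choose $K$ with
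$\tau^K\neq0$, and let $W$ be the subrepresentation generated by $V^K$. It has
finite length, and $(V/W)^K=0$. By \S\ref{lattices}, $\tau$ occurs in the
reduction of a lattice in a composition factor of $W$, and
Proposition~\ref{link} applies.

Put $e=e_\Om$, and apply this remark to the lattices $eL$ in $eV$ and $(1-e)L$
in $(1-e)V$. We find that $\overline{eL}\in\Rr(\Om)$ and, by (M1), that
$\overline{(1-e)L}$ has no subquotient in $\Irr(\Om)$. Now
\[
C=(L+eL)/L=(L+(1-e)L)/L
\]
is a quotient of both $eL$ and $(1-e)L$. So $C\otimes_\Oo R$ has no irreducible
subquotient, and is zero. Each $C^K$ is finitely generated over $\Oo$, so
Nakayama's lemma gives $C=0$.
\end{proof}

\section{Discrete cocompact subgroups}\label{Scoc}

\subsection{}
Recall that a group is \emph{residually finite} if its subgroups of finite
index have trivial intersection.

\begin{lemm}\label{gamma}
The group $G^0$ has a discrete cocompact subgroup $\Ga_0$. The subgroup
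$\Ga=\Ga_0\times\w^\ZZ$ is discrete and cocompact in $G$, and is residually
finite.
\end{lemm}

\begin{proof}
If $F$ has characteristic zero, apply (BH) to $\SL_m(D)$, which is closed and
cocompact in $G^0$.

Otherwise $F$ is the completion of $k=\FF_q(t)$ at the place $t=0$. Let $h$ be
the invariant of $D$. Take the central division $k$-algebra $\Delta$ with
invariant $h$ at this place, $1/n$ and $-h-1/n$ at two other places, and $0$
elsewhere. It has degree $n$, so $\Delta\otimes_kF\simeq\mathrm{M}_m(D)$. The
group $\Delta^\times$ is discrete and cocompact in the group of ideles of
$\Delta$ of module $1$ \cite[IV, \S3, Theorem 4]{Weil}. The latter has an open
subgroup $G^0\times U$, with $U$ compact. Then
$\Delta^\times\cap(G^0\times U)$ is discrete and cocompact in $G^0\times U$,
and we take its projection to $G^0$.

Since $G^0\times\w^\ZZ$ is open of finite index in $G$, the subgroup $\Ga$ is
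discrete and cocompact. It is finitely generated, because $G$ is compactly
generated. Finally, a finitely generated linear group is residually finite, by
Malcev's theorem \cite{Mal}.
\end{proof}

If $\Ga'$ has finite index in $\Ga$, then $K\backslash G/\Ga'$ is finite for
all $K$. So the space $C^\infty(G/\Ga',E)$ of locally constant functions is an
admissible representation of $G$ under left translation. It contains the
lattice $C^\infty(G/\Ga',\Oo)$, whose reduction is $C^\infty(G/\Ga',R)$.

\subsection{}
We come to the main point. Since $\Hh_E$ is a smooth representation of $G$, the
projection $e_\Om$ acts on it.

\begin{prop}\label{key}
For every $\Om$, we have $e_\Om\Hh_\Oo\subseteq\Hh_\Oo$.
\end{prop}

\begin{proof}
Let $f\in\Hh_\Oo$ and $g\in G$. The function $e_\Om f$ has compact support, so
only finitely many $\gamma\in\Ga$ satisfy $(e_\Om f)(g\gamma)\neq0$. Choose
$\Ga'$ of finite index in $\Ga$ containing none of these, except possibly $1$.
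The map
\[
\Sigma:\Hh_E\to C^\infty(G/\Ga',E),\qquad
(\Sigma\varphi)(x)=\sum_{\gamma\in\Ga'}\varphi(x\gamma),
\]
is $G$-equivariant, so it commutes with $e_\Om$. Therefore
\[
(e_\Om f)(g)=(\Sigma e_\Om f)(g)=(e_\Om\Sigma f)(g).
\]
The function $\Sigma f$ lies in the lattice $C^\infty(G/\Ga',\Oo)$. By
Proposition~\ref{brauer}, so does $e_\Om\Sigma f$. Hence
$(e_\Om f)(g)\in\Oo$.
\end{proof}

\subsection{}
The same subgroups show that every class $\Om$ is seen in some lattice.

\begin{lemm}\label{occurs}
For every $\Om$, there is a lattice $L$ in an admissible $E$-representation of
$G$ such that $\overline L$ has a subquotient in $\Irr(\Om)$.
\end{lemm}

\begin{proof}
Suppose first that $\Om=[G,\vr]_G$, and twist $\vr$ so that $\w$ acts
trivially. Choose a smooth linear form $\lambda$ and a vector $v_0$ with
$\lambda(v_0)\neq0$. The coefficients $x\mapsto\lambda(x^{-1}v)$ have compact
support modulo $\w^\ZZ$, hence compact support on each coset of $G^0$. So, for
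$\Ga_0'$ of finite index in $\Ga_0$, the formula
\[
v\mapsto\Big(x\mapsto\sum_{\gamma\in\Ga_0'}\lambda((x\gamma)^{-1}v)\Big)
\]
defines a $G$-homomorphism $\vr\to C^\infty(G/\Ga_0'\w^\ZZ,R)$. By residual
finiteness, we can choose $\Ga_0'$ so that, for $v=v_0$ and $x=1$, the only
nonzero term is $\lambda(v_0)$. Then $\vr$ embeds in the reduction of
$C^\infty(G/\Ga_0'\w^\ZZ,\Oo)$.

In general, write $\Om=[M,\vr_1\odo\vr_r]_G$. After twisting, each $\vr_i$
embeds in the reduction of a lattice $L_i$. Then $L=L_1\tdt L_r$ is a lattice
whose reduction contains $\vr_1\tdt\vr_r$.
\end{proof}

\section{The blocks}\label{Sblocks}

\subsection{}\label{split}
We can now reduce the $e_\Om$ modulo $\ell$.

\begin{prop}\label{family}
There are mutually orthogonal projectors $e_\Om$ of $\Rr(G)$ such that
$V=\bigoplus_\Om e_\Om V$ for every $V\in\Rr(G)$, and $e_\Om$ is the identity
on every member of $\Irr(\Om)$.
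\end{prop}

\begin{proof}
On $\Hh_E$, the map $e_\Om$ commutes with left convolution because it is
$G$-equivariant, and with right convolution by naturality. By
Proposition~\ref{key}, we get a decomposition into two-sided ideals
\[
\Hh_\Oo=\bigoplus_\Om e_\Om\Hh_\Oo.
\]
Any smooth $\Oo[G]$-module $X$ is equal to $\Hh_\Oo\otimes_{\Hh_\Oo}X$. It
thus inherits a functorial decomposition $X=\bigoplus_\Om e_\Om X$, where
\[
e_\Om(fx)=(e_\Om f)x,\qquad f\in\Hh_\Oo,\ x\in X.
\]
On $E$-representations these are the projections we started with, since
$f\mapsto fx$ is $G$-equivariant. On $R$-representations they are $R$-linear by
functoriality, so they are projectors.

Fix $\Om$, and take $L$ as in Lemma~\ref{occurs}. By functoriality and
Proposition~\ref{brauer}, the summand $e_{\Om'}\overline L$ is
$\overline{e_{\Om'}L}$ and belongs to $\Rr(\Om')$, for every $\Om'$. By (M1),
a subquotient of $\overline L$ lying in $\Irr(\Om)$ must come from
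$e_\Om\overline L$. So $e_\Om$ is the identity on one member of $\Irr(\Om)$,
and hence on all of them, by Lemma~\ref{constant}.
\end{proof}

\subsection{}
In characteristic zero, Proposition~\ref{family} is Bernstein's theorem. For
completeness, we recall how to pass from $\CC$ to any algebraically closed
field $R$ of characteristic zero.

Let $e_\sfr$ be the projections given by (B). The group $\mathrm{Aut}(\CC)$
permutes them and fixes $\varepsilon_K$. It therefore permutes the finitely
many nonzero functions $e_\sfr\varepsilon_K$, whose values must then be
algebraic. So the $e_\sfr$ preserve $\Hh_{\overline\QQ}$, and decompose every
$R$-representation as in \S\ref{split}.

The proof of Lemma~\ref{occurs} embeds a twist of any cuspidal irreducible
$R$-representation in some $C^\infty(G/\Ga',\overline\QQ)\otimes R$. As the
first factor is admissible, this twist is defined over $\overline\QQ$. Thus
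each $\Om$ is of the form $[M,\vr\otimes R]_G$ with $\vr$ defined over
$\overline\QQ$, and we put $e_\Om=e_\sfr$ for $\sfr=[M,\vr\otimes\CC]_G$.
Distinct $\Om$ give distinct $\sfr$, because an unramified character relating
two irreducible representations defined over $\overline\QQ$ is algebraic on the
centre, hence everywhere. The projector $e_\Om$ is the identity on
$\ip_P^G(\vr\otimes R)$, hence on $\Irr(\Om)$ by Lemma~\ref{constant}. Any
remaining $e_\sfr$ would kill all irreducible representations, and so be zero.

\subsection{}
The field $R$ is now of any characteristic different from $p$.

\begin{theo}
The category $\Rr(G)$ is the product of the subcategories $\Rr(\Om)$, and each
of these is indecomposable.
\end{theo}

\begin{proof}
Let $V\in\Rr(G)$. An irreducible subquotient of $e_\Om V$ lies in some
$\Irr(\Om')$. Both $e_\Om$ and $e_{\Om'}$ are the identity on it, so
$\Om'=\Om$. Thus $e_\Om V\in\Rr(\Om)$. Conversely, if $V\in\Rr(\Om)$ and
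$\Om'\neq\Om$, then $e_{\Om'}V$ has no irreducible subquotient, and so
$V=e_\Om V$. Hence $\Rr(\Om)$ is exactly the factor cut out by $e_\Om$, and
Proposition~\ref{family} gives the product decomposition.

Suppose that $\Rr(\Om)=\mathscr{A}\times\mathscr{A}'$. Then $e_\Om$, followed
by the projection onto $\mathscr{A}$, is a projector of $\Rr(G)$. By
Lemma~\ref{constant}, one of the two factors contains all of $\Irr(\Om)$. The
other contains no irreducible representation, and is therefore zero.
\end{proof}

\begin{rema}
The proof of Proposition~\ref{family} also splits the category of smooth
$\overline{\ZZ}_\ell[G]$-modules according to the classes $\Om$; compare
\cite{Helm,HKSS}.
\end{rema}

\end{document}
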